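\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\R}{\mathbb R}
\newcommand{\La}{\Lambda}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\fh}{\mathrm{fh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bD}{\mathbf D}
\newcommand{\bM}{\mathbf M}
\newcommand{\DA}{\mathbf{RigDA}}
\newcommand{\DM}{\mathbf{RigDM}}
\newcommand{\pt}[1]{\langle #1\rangle}
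\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\SL}{SL}

\title{Rigidity for rigid analytic motives via the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14C15, 14G22; Secondary 14F20}
\keywords{Rigidity Theorem, rigid analytic varieties, \'etale motives}

\begin{document}

\begin{abstract}
We give a short proof of the Rigidity Theorem of Bambozzi and Vezzani for
\'etale motives, with and without transfers, over a rigid analytic variety.
The main step exhibits the motive of a relative curve as a direct summand of
an Artin motive, using the graph of an \'etale coordinate. The proof needs
neither algebraic Rigidity nor the localization theorem and the six functor
formalism for motives.
\end{abstract}

\maketitle
\tableofcontents

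\section*{Introduction}

Rigidity began with Suslin's theorem that $K$-theory with finite coefficients
is unchanged by extensions of algebraically closed fields \cite{Sus}. Suslin
and Voevodsky \cite{SV} turned it into a statement on homotopy invariant
sheaves. Ayoub \cite{AyEt} and Cisinski--D\'eglise \cite{CD} then showed that,
over quite general schemes, \'etale motives with torsion coefficients of
invertible order are just complexes of sheaves on the small \'etale site.
This paper is about the analogous result for Ayoub's rigid analytic motives
\cite{AyRig}, which is the main theorem of Bambozzi and Vezzani
\cite[Theorem 2.1]{BV}. We prove it in the following form.

\begin{thm*}[\ref{thm:main}]
Let $K$ be a complete non-Archimedean field and $N$ a positive integer
invertible in its residue field, such that $K$ has finite $\ell$-cohomological
dimension for the primes $\ell$ dividing $N$. Let $\La$ be a ring killed by
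$N$ and $S$ a rigid analytic variety over $K$. Then the canonical functors
\[
\bD(S_\et,\La)\to\DA^\eff_\et(S,\La)\to\DA_\et(S,\La)
\]
are equivalences of monoidal DG-categories. If $S$ is normal, so are
\[
\bD(S_\et,\La)\to\DM^\eff_\et(S,\La)\to\DM_\et(S,\La).
\]
\end{thm*}

The proof in \cite{BV} starts from the relative Rigidity Theorem for schemes.
It also uses the six functors for analytifications of algebraic morphisms,
algebraization and compactification of smooth affinoids, motives of formal
schemes, and a computation with spectra. Ayoub, Gallauer and Vezzani
\cite[Theorem 2.10.3]{AGV} extended the theorem to general rigid spaces and
spectral coefficients, building on their general theory of rigid motives and
on Bachmann's work for schemes \cite{Ba1,Ba2}. We do not pursue that
generality. Dahlhausen and Yaylali \cite[Theorem 5.5]{DY} follow the same
ideas for $\A^1$-invariant rigid motives. Scholze \cite{Sch} proves a form of
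Rigidity for a differently defined category of motives, based on the
arc-topology. The effective statement without transfers is not in \cite{BV},
but we do not claim it as new: see \cite{Ba2} for schemes and \cite{DY} for
rigid spaces.

Our argument uses no previous Rigidity Theorem, not even over a field. It
involves no localization triangle, purity, continuity, formal model or
reduction to points. Besides the formal properties of the motivic categories,
it relies on three classical facts on the cohomology of small \'etale sites
(Theorem \ref{thm:huber}), all of which are also used in \cite{BV}. Calling
\emph{Artin} the motives that come from the small site, it goes as follows.
\begin{enumerate}
\item The Tate motive is Artin and invertible already in the effective
category. This follows from the Kummer covering and the action of $\SL_2$ on
$\PP^1$ and $\A^2$. Spectra therefore play no role.
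\item Let $X$ be an affinoid, \'etale over the unit disc over $S$, and let
$p\colon\PP^1_S\to S$ be the projection. Collapse the complement of the graph
in $X\times_S\PP^1_S$. Over $\PP^1_S$ the result $C$ is an Artin motive, by
excision. Over $S$ it is a twist of the motive of $X$, and the collapse map is
a split epimorphism. By adjunction this map factors through
$p_\sharp p^*p_*C$, which is Artin. So the motive of $X$ is Artin.
\item Since the base in (2) is arbitrary, one can repeat it for each \'etale
coordinate of a smooth variety. The case with transfers is deduced at the end.
\end{enumerate}

The strategy in (1), to split the Kummer class and then to kill the complement
by a symmetry, is Bachmann's
(\cite[proof of Theorem 6.5]{Ba1}, \cite[Proposition 2.1]{Ba2}). Our splitting
uses two of Morel's Milnor--Witt relations \cite[Chapter 3]{Mor}, reproved in
the case we need. The use of proper base change to show that $p_*$ preserves
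Artin motives comes from \cite[Proposition 4.4.3]{CD} and \cite{BV}. The
collapse map is familiar from the duality for projective spaces of Voevodsky,
R\"ondigs and Ayoub (see \cite{AyTh}, and \cite{Sch} for $\PP^1$), and the
double excision is the one in the proof of homotopy purity \cite{MV}. To our
knowledge, what is new is the direct summand argument (2). Together with (3),
it replaces the duality theorem and the theory on which that theorem rests.

Section \ref{sec:motives} contains the definitions, the results that we quote
and two elementary lemmas. The theorem is proved in Section \ref{sec:rig}.

\section{\'Etale sheaves and motives of rigid varieties}\label{sec:motives}

We keep the following notation and hypotheses from now on.
\begin{itemize}
\item $K$ is complete for a non-trivial non-Archimedean absolute value,
$N\geq1$ is invertible in its residue field, and $K$ has finite
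$\ell$-cohomological dimension for every prime $\ell\mid N$.
\item $\La$ is a commutative ring with $N\La=0$, and $\mu$ is the \'etale
sheaf $\mu_N\otimes_{\Z/N}\La$. It is locally free of rank one over $\La$.
\item A \emph{variety} is a rigid analytic variety over $K$, viewed as an adic
space. Geometric points are taken in the sense of \cite{Hub}.
\item For a variety $S$, we write $S_\et$ for the small \'etale site and
$\Sm_S$ for the \'etale site of smooth $S$-varieties. Their unbounded derived
categories of sheaves of $\La$-modules are $\bD(S_\et,\La)$ and
$\bD(\Sm_S,\La)$. The sheaf freely generated by $Y\in\Sm_S$ is $\La_S(Y)$,
and $\La=\La_S(S)$.
\item $\B^n$, $\A^n$, $\Gm$ and $\PP^1$ are the closed unit polydisc and the
analytic affine space, multiplicative group and projective line. The base is
indicated by a subscript when needed.
\item A \emph{localizing} subcategory is a strictly full triangulated
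subcategory closed under small sums. It is then closed under direct summands.
A family of objects \emph{generates} if no proper localizing subcategory
contains it.
\end{itemize}

\begin{defn}
The category $\DA^\eff_\et(S,\La)$, abbreviated to $\bM(S)$, is the Bousfield
localization of $\bD(\Sm_S,\La)$ at the shifts of the maps
$\La_S(\B^1_Y)\to\La_S(Y)$ for $Y\in\Sm_S$. The category $\DA_\et(S,\La)$ is
its stabilization with respect to $T=T_S=\La_S(\A^1)/\La_S(\Gm)$.
\end{defn}

The category $\bM(S)$ is symmetric monoidal, with
$\La_S(Y)\otimes\La_S(Y')=\La_S(Y\times_SY')$. If $f\colon S'\to S$ is smooth,
restriction of sheaves defines a monoidal functor $f^*\colon\bM(S)\to\bM(S')$.
It has a right adjoint $f_*$ and a left adjoint $f_\sharp$, and
\begin{equation}\label{eq:sharp}
f^*\La_S(Y)=\La_{S'}(Y\times_SS'),\qquad
f_\sharp\La_{S'}(Y')=\La_S(Y'),\qquad
f_\sharp f^*M\cong\La_S(S')\otimes M.
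\end{equation}
These are formal consequences of the definition, see \cite[Section 1.4]{AyRig}
or \cite[Section 2.2]{AGV}. Restriction preserves $\B^1$-local complexes, so
$f^*$ is conservative if $f$ is an \'etale cover.

The inclusion $\iota\colon S_\et\to\Sm_S$ induces an exact monoidal functor
$\iota^*$ on sheaves, left adjoint to the restriction $\iota_*$. For
$g\colon Y\to S$ smooth, the restriction of $\iota^*L$ to $Y_\et$ is $g^*L$.
We also write $\iota^*$ for the induced functor $\bD(S_\et,\La)\to\bM(S)$. It
commutes with sums, tensor products and $f^*$, and it sends the free sheaf on
$U\in S_\et$ to $\La_S(U)$.

\begin{defn}
Let $S$ be normal. The $\fh$-topology on the category $\Nor_S$ of
quasi-compact normal $S$-varieties is generated by the finite, jointly
surjective families of finite maps. Let $\Z_\fh(Y)$ be the $\fh$-sheaf of
abelian groups freely generated by $Y$. The category $\Cor_S$ has the same
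objects as $\Sm_S$, and its morphisms are those between the sheaves
$\Z_\fh(Y)$. Put $\La^\tr_S(Y)=\Cor_S(-,Y)\otimes\La$. The category
$\DM^\eff_\et(S,\La)$ is the Bousfield localization of the category of
complexes of additive presheaves of $\La$-modules on $\Cor_S$ at two classes
of maps: those which become quasi-isomorphisms of \'etale sheaves on $\Sm_S$,
and the shifts of the maps $\La^\tr_S(\B^1_Y)\to\La^\tr_S(Y)$. Its
stabilization with respect to the cone $T^\tr$ of
$\La^\tr_S(\Gm)\to\La^\tr_S(\A^1)$ is $\DM_\et(S,\La)$.
\end{defn}

Adding and forgetting transfers form a Quillen adjunction
\[
\LL a_\tr\colon\bM(S)\rightleftarrows\DM^\eff_\et(S,\La)\colon\R o_\tr
\]
whose left adjoint is monoidal and sends $\La_S(Y)$ to $\La_S^\tr(Y)$ and $T$
to $T^\tr$ (cf.\ \cite[Section 2.5]{AyRig} and \cite[2.1.7]{CD}). By
definition, the canonical functors of the theorem are the composites of
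$\iota^*$, $\LL a_\tr$ and the infinite suspension functors.

\begin{rmk}\label{rmk:hovey}
All we need about stabilization is the following general fact
\cite[Theorems 5.1 and 9.1]{Hov}. If one stabilizes with respect to an object
that is already $\otimes$-invertible in the homotopy category, then the
infinite suspension functor is a Quillen equivalence.
\end{rmk}

Here are the results on \'etale cohomology that we quote from Huber's book.

\begin{thm}\label{thm:huber}
Let $S$ be a variety.
\begin{enumerate}
\item If $S$ is quasi-compact and quasi-separated, its cohomological dimension
for \'etale sheaves of $\La$-modules is bounded in terms of $K$, $N$ and
$\dim S$.
\item Let $q\colon\B^1_S\to S$ be the projection. Then $L\to\R q_*q^*L$ is
invertible for all $L\in\bD(S_\et,\La)$.
\item Let $p\colon\PP^1_S\to S$ be the projection and $g\colon Y\to S$ a
smooth map, with base changes $p'\colon\PP^1_Y\to Y$ and
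$g'\colon\PP^1_Y\to\PP^1_S$. Then $g^*\R p_*L\to\R p'_*g'^*L$ is invertible
for all $L\in\bD((\PP^1_S)_\et,\La)$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1) see \cite[Proposition 0.5.7, Corollary 2.8.3]{Hub}. When $L$ is a
sheaf, (2) is \cite[Example 0.1.1(ii)]{Hub} and (3) is a case of
\cite[Theorem 4.4.1]{Hub}. To pass to unbounded complexes, we may assume $S$
and $Y$ affinoid. By (1), each complex $L$ is the homotopy limit of its
truncations $\tau^{\geq-n}L$, and there is a constant $d$ such that
$\R^ih_*L$ only depends on $\tau^{\geq i-d}\tau^{\leq i}L$ for $h=q,p,p'$
(see \cite[Proposition 2.10]{CM} and \cite[Section 2.2]{Ba1}). Inverse images
are exact, so we are reduced to bounded complexes, and then to sheaves.
\end{proof}

For a Zariski closed subvariety $Z$ of $Y\in\Sm_S$, we set
\[
\La_S(Y|Z)=\La_S(Y)/\La_S(Y\smallsetminus Z),
\]
so that $T=\La_S(\A^1|0)$. The next two lemmas are standard.

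\begin{lemma}\label{lem:exc}
Let $Z\subset Y$ and $Z'\subset Y'$ be Zariski closed, with $Y,Y'\in\Sm_S$.
\begin{enumerate}
\item If $f\colon Y'\to Y$ is an \'etale $S$-map and $Z'=f^{-1}(Z)$ maps
isomorphically to $Z$, then $\La_S(Y'|Z')\cong\La_S(Y|Z)$.
\item $\La_S(Y|Z)\otimes\La_S(Y'|Z')\cong\La_S(Y\times_SY'|Z\times_SZ')$ in
$\bM(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be a geometric point of $W\in\Sm_S$. The stalk of $\La_S(Y|Z)$ at $w$
is free on the \'etale germs at $w$ of $S$-maps to $Y$ that send $w$ into $Z$.
In (1), such a germ lifts uniquely to $Y'$, because $f$ is \'etale and the
image of $w$ lifts uniquely. The description of the stalks also gives (2) for
the tensor product of sheaves. It shows that these sheaves are flat, so this
is the derived tensor product as well.
\end{proof}

\begin{lemma}\label{lem:htp}
The following hold in $\bM(S)$.
\begin{enumerate}
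\item The projection $\La_S(\A^1)\to\La$ is invertible.
\item The map $\pi\colon\La_S(\PP^1)\to\La_S(\PP^1|0)\cong T$ is a split
epimorphism, and $\La_S(\PP^1)\cong\La\oplus T$.
\item The group $\SL_2(K)$ acts trivially on $\La_S(\PP^1)$ and on
$\La_S(\A^2|0)\cong T\otimes T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The line $\A^1$ is an increasing union of discs $D_n\cong\B^1$. The sheaf
$\La_S(\A^1)$ is the union of the $\La_S(D_n)$, hence their homotopy colimit,
and (1) follows. By (1), the composite
$\La_S(\PP^1\smallsetminus0)\to\La_S(\PP^1)\to\La$ is invertible, which gives
(2). Finally, $\SL_2(K)$ is generated by elementary matrices. Multiplying the
off-diagonal entry by the coordinate of $\B^1$ gives a homotopy from such a
matrix to the identity, both on $\PP^1$ and on the pair
$(\A^2,\A^2\smallsetminus0)$.
\end{proof}

\section{The Rigidity Theorem}\label{sec:rig}

\begin{thm}\label{thm:main}
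For every variety $S$, the canonical functors
\[
\bD(S_\et,\La)\to\DA^\eff_\et(S,\La)\to\DA_\et(S,\La)
\]
are equivalences of monoidal DG-categories. If $S$ is normal, so are
\[
\bD(S_\et,\La)\to\DM^\eff_\et(S,\La)\to\DM_\et(S,\La).
\]
\end{thm}

These functors come from monoidal DG-functors, so it is enough to show that
they are equivalences of homotopy categories. We work in the categories
$\bM(S)$ until Section \ref{sub:proof}.

\subsection{The Embedding Theorem}

In the effective category, full faithfulness amounts to the acyclicity of the
disc, as in \cite{AyEt,CD,BV}.

\begin{thm}\label{thm:emb}
The functor $\iota^*\colon\bD(S_\et,\La)\to\bM(S)$ is fully faithful. For
$g\colon Y\to S$ smooth and $L\in\bD(S_\et,\La)$, one has
\begin{equation}\label{eq:hom}
\Hom_{\bM(S)}(\La_S(Y),\iota^*L[n])\cong H^n(Y_\et,g^*L).
\end{equation}
\end{thm}

\begin{proof}
Both claims hold with $\bD(\Sm_S,\La)$ in place of $\bM(S)$. Indeed, on
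sheaves $\iota^*$ and $\iota_*$ are exact with $\iota_*\iota^*=\id$, and the
cohomology of $Y$ is computed on its small site. Theorem \ref{thm:huber}(2),
applied to each $Y$, then says that $\iota^*L$ is $\B^1$-local. So morphisms
into it do not change under the localization.
\end{proof}

An object of $\bM(S)$ is an \emph{Artin motive} if it lies in the essential
image of $\iota^*$. By the theorem, Artin motives form a localizing
subcategory, generated by the $\La_S(U)$ with $U$ affinoid and \'etale over
$S$. It is closed under tensor products.

\begin{cor}\label{cor:push}
If $p\colon\PP^1_S\to S$ is the projection, then $p_*$ preserves Artin
motives.
\end{cor}

\begin{proof}
Consider the map $\iota^*\R p_*L\to p_*\iota^*L$ adjoint to
$p^*\iota^*\R p_*L\cong\iota^*p^*\R p_*L\to\iota^*L$. Let $g\colon Y\to S$ be
smooth. By adjunction and \eqref{eq:hom}, applying $\Hom(\La_S(Y)[-n],-)$
gives the base change map
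\[
H^n(Y_\et,g^*\R p_*L)\to H^n((\PP^1_Y)_\et,g'^*L),
\]
which is bijective by Theorem \ref{thm:huber}(3). The $\La_S(Y)$ generate
$\bM(S)$, so $\iota^*\R p_*L\cong p_*\iota^*L$.
\end{proof}

\subsection{The Tate motive}

\begin{prop}\label{prop:tate}
There is an isomorphism $T\cong\mu[2]$ in $\bM(S)$. In particular, $T$ is
$\otimes$-invertible, and $T$, its inverse and $\La_S(\PP^1)$ are Artin
motives.
\end{prop}

\begin{proof}
The second claim follows from the first and Lemma \ref{lem:htp}(2). For
$a\in K^\times$, let $\pt a\colon\La\to\La_S(\Gm)$ be the map given by the
point $a$, and let $m_a$ denote the maps induced by $x\mapsto ax$. By Lemma
\ref{lem:htp}(1) there is a distinguished triangle
\begin{equation}\label{eq:tri}
T[-1]\xrightarrow{\ \partial\ }\La_S(\Gm)\longrightarrow\La\longrightarrow T,
\end{equation}
which is split by $\pt1$. The map $\partial$ commutes with each $m_a$.

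\emph{Step 1: the map.}
The $N$-th power map $\Gm\to\Gm$ is a $\mu_N$-torsor. Its class in
$H^1((\Gm)_\et,\mu)=\Ext^1(\La_S(\Gm),\mu)$ defines an extension of sheaves on
$\Sm_S$
\[
0\to\mu\xrightarrow{\ i\ }E\to\La_S(\Gm)\to0 .
\]
This means that the $\mu$-torsor of lifts to $E$ of the tautological section
is induced by the Kummer torsor. Hence there is a map
$\theta\colon\La_S(\Gm)\to E$ which lifts the $N$-th power map and satisfies
\begin{equation}\label{eq:theta}
\theta(zx)=i(z)+\theta(x)
\end{equation}
for local sections $z$ of $\mu_N$ and $x$ of $\Gm$. Let
$\delta\colon\La_S(\Gm)\to\mu[1]$ be the boundary map of the extension. We
show that $\delta\partial\colon T[-1]\to\mu[1]$ is invertible.

This can be checked on an \'etale cover of $S$, so we may replace $K$ by a
finite separable extension. We can thus assume that $K$ contains a root of
unity $c$ of order $N^2$ if $N$ is odd, and of order $2N^2$ if $N$ is even.
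Put $a=c^2$. Then $\zeta=a^N$ has order $N$, and is a basis of $\mu$.

\emph{Step 2: $\delta\partial$ has a section.}
On $\PP^1$, the map $m_a$ is given by $\mathrm{diag}(c,c^{-1})\in\SL_2(K)$.
By Lemma \ref{lem:htp} it is the identity on $\La_S(\PP^1)$, and hence on $T$,
since $\pi$ is a split epimorphism. Therefore $m_a\partial=\partial$. By
\eqref{eq:tri} the map $\pt a-\pt1$ factors through $\partial$, so it is fixed
by $m_a$. Thus $\pt{a^{j+1}}-\pt{a^j}=\pt a-\pt1$ for all $j$, and summing
over $0\leq j<N$ gives
\[
\pt\zeta-\pt1=N(\pt a-\pt1)=0\qquad\text{in }\bM(S).
\]
By \eqref{eq:theta}, the composite of $\zeta\colon\La\cong\mu$ with $i$ is
$\theta\circ(\pt\zeta-\pt1)$. So $i$ vanishes in $\bM(S)$, and $\delta$ is a
split epimorphism. Moreover $\delta\pt1=0$, because $\pt1$ lifts to
$\theta\pt1$. Since $(\partial,\pt1)\colon T[-1]\oplus\La\to\La_S(\Gm)$ is
invertible, $\delta\partial$ is a split epimorphism too.

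\emph{Step 3: the complement vanishes.}
By Step 2 we can write $T=I\oplus Q$, where $I=\mu[2]\cong\La[2]$ and the
projection to $I$ is $(\delta\partial)[1]$. The linear maps
$(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(x,-y)$ have the same determinant. By
Lemma \ref{lem:htp}(3), the symmetry of $T\otimes T$ is therefore equal to
$\id\otimes m_{-1}$. The component $Q\otimes I\to I\otimes Q$ of the symmetry
is an isomorphism, while that of $\id\otimes m_{-1}$ is zero. Hence
$Q\otimes I=0$, and $Q=0$.
\end{proof}

\subsection{The motive of a relative curve}

The following proposition is the main step.

\begin{prop}\label{prop:curve}
Let $e\colon X\to\B^1_S$ be an \'etale map with $X$ affinoid. Then $\La_S(X)$
is an Artin motive.
\end{prop}

\begin{proof}
Let $P=\PP^1_S$, with projection $p\colon P\to S$, and view $e$ as a map to
$P$. Unmarked products are over $S$. Let $\Gamma\subset X\times P$ be the graph
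of $e$. We regard $X\times P$ as a smooth $P$-variety and consider the
quotient map
\[
\gamma\colon p^*\La_S(X)=\La_P(X\times P)\longrightarrow
C:=\La_P(X\times P|\Gamma)\qquad\text{in }\bM(P).
\]

\emph{Step 1: $C$ is an Artin motive over $P$.}
As $e$ is \'etale and separated, the closed subvariety $X\times_PX$ of
$X\times X$ is the disjoint union of the diagonal $\Delta$ and of a closed
subvariety $Z$. Put $V=(X\times X)\smallsetminus Z$ and consider the \'etale
maps
\begin{align*}
V&\to X\times P, & (x,y)&\mapsto(x,e(y)),\\
V&\to\A^1_S\times X, & (x,y)&\mapsto(e(x)-e(y),y).
\end{align*}
They are maps over $P$, if $V$ and $\A^1_S\times X$ are sent to $P$ by $e(y)$.
The inverse image of $\Gamma$ under the first, and that of $0\times X$ under
the second, are both equal to $\Delta$. Moreover, $\Delta$ maps isomorphically
to $\Gamma$ and to $0\times X$. Lemma \ref{lem:exc} gives
\[
C\cong\La_P(V|\Delta)\cong\La_P(\A^1_S\times X|0\times X)
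\cong T_P\otimes\La_P(X).
\]
Both factors are Artin over $P$: the first by Proposition \ref{prop:tate}, the
second because $e$ is \'etale.

\emph{Step 2: $p_\sharp\gamma$ is a split epimorphism onto
$\La_S(X)\otimes T$.}
By \eqref{eq:sharp}, $p_\sharp\gamma$ is the quotient map
$\La_S(X\times P)\to\La_S(X\times P|\Gamma)$. The translation
$(x,t)\mapsto(x,t-e(x))$ is an $S$-automorphism of $X\times P$ that takes
$\Gamma$ to $X\times0$. It identifies $p_\sharp\gamma$ with
\[
\id\otimes\pi\colon\La_S(X)\otimes\La_S(\PP^1)\to\La_S(X)\otimes T,
\]
which has a section by Lemma \ref{lem:htp}(2).

\emph{Step 3: conclusion.}
By adjunction, $\gamma$ factors as $p^*\La_S(X)\to p^*p_*C\to C$. Applying
$p_\sharp$ and using Step 2, we see that $\La_S(X)\otimes T$ is a direct
summand of
\[
p_\sharp p^*p_*C\cong\La_S(\PP^1)\otimes p_*C.
\]
This motive is Artin by Step 1, Corollary \ref{cor:push} and Proposition
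\ref{prop:tate}. So $\La_S(X)\otimes T$ is Artin. Since the inverse of $T$ is
Artin, so is $\La_S(X)$.
\end{proof}

\subsection{The proof of Rigidity}\label{sub:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: effective motives without transfers.}
Let $q\colon\B^1_S\to S$ be the projection. Artin motives over $\B^1_S$ are
generated by the $\La_{\B^1_S}(X)$ with $X$ affinoid and \'etale over
$\B^1_S$, and $q_\sharp$ sends these to $\La_S(X)$. As $q_\sharp$ commutes
with sums and cones, Proposition \ref{prop:curve} shows that it preserves
Artin motives. This holds for every base, so by composition it also holds for
$(q_n)_\sharp$, where $q_n\colon\B^n_S\to S$ is the projection.

If $Y$ is \'etale over $\B^n_S$, it follows that
$\La_S(Y)=(q_n)_\sharp\La_{\B^n_S}(Y)$ is Artin. Every smooth $S$-variety has
an open cover by such varieties $Y$ \cite[Corollary 1.6.10]{Hub}, so their
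motives generate $\bM(S)$. Hence all motives are Artin, and by Theorem
\ref{thm:emb} the functor $\iota^*\colon\bD(S_\et,\La)\to\bM(S)$ is an
equivalence.

\emph{Step 2: effective motives with transfers.}
Let $S$ be normal. We first check that the underived functor $o_\tr$ preserves
weak equivalences. It commutes with sums and cones, so it is enough to
consider the two classes of maps that define $\DM^\eff_\et(S,\La)$. For the
first class there is nothing to prove. For the second, the product of
correspondences and the multiplication of $\B^1$ give a map
\[
\La_S(\B^1)\otimes o_\tr\La^\tr_S(\B^1_Y)\to
o_\tr\La^\tr_S(\B^1_S\times_S\B^1_Y)\to o_\tr\La^\tr_S(\B^1_Y).
\]
It is a homotopy between the identity and the composite of the projection with
the zero section. So $o_\tr\La^\tr_S(\B^1_Y)\to o_\tr\La^\tr_S(Y)$ is
invertible in $\bM(S)$.

Consequently $\R o_\tr=o_\tr$, and this functor commutes with sums. The
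objects $M$ for which the unit $M\to\R o_\tr\LL a_\tr M$ is invertible thus
form a localizing subcategory. By Lemma \ref{lem:tr} below, it contains
$\La_S(U)$ for each affinoid $U$ \'etale over $S$. These objects generate
$\bM(S)$ by Step 1, so $\LL a_\tr$ is fully faithful. Its essential image is
then localizing and contains the generators $\La^\tr_S(Y)$. Hence $\LL a_\tr$
is an equivalence.

\emph{Step 3: stable motives.}
By Proposition \ref{prop:tate}, $T$ is $\otimes$-invertible, and hence so is
$T^\tr=\LL a_\tr T$. By Remark \ref{rmk:hovey}, both infinite suspension
functors are equivalences.
\end{proof}

It remains to see that correspondences to an \'etale $S$-variety are locally
linear combinations of maps. For the algebraic counterpart, see
\cite[Section 3.1]{CD}.

\begin{lemma}\label{lem:tr}
Let $S$ be normal and let $U$ be affinoid and \'etale over $S$. Then the
natural map from $\La_S(U)$ to the \'etale sheaf associated with
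$o_\tr\La^\tr_S(U)$ is an isomorphism.
\end{lemma}

\begin{proof}
For an $S$-variety $Y$, let $F(Y)$ be the free abelian group on $\Hom_S(Y,U)$.
Let $G(Y)$ be the group of global sections of the abelian sheaf on $Y_\et$
freely generated by $U\times_SY$. These sheaves are compatible with inverse
images, and $F\to G$ is the \'etale sheafification.

The presheaf $G$ is an $\fh$-sheaf on $\Nor_S$. Indeed, it turns disjoint
unions into products. If $Y'\to Y$ is finite and surjective, then
\[
G(Y)\to G(Y')\rightrightarrows G(Y'\times_YY')
\]
is an equalizer. This is checked on the stalks of the corresponding sheaves on
$Y_\et$, as the stalk of a direct image under a finite map is the product of
the stalks over the geometric fiber \cite[Proposition 2.6.3]{Hub}. We may also
replace $Y'\times_YY'$ by its normalization, because pullback of sections
along a surjective map is injective.

On $\Nor_S$ we thus get a factorization $F\to\Z_\fh(U)\to G$. If $Y$ is
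connected, distinct sections of the separated \'etale map $U\times_SY\to Y$
are disjoint, so $F(Y)\to G(Y)$ is injective. Each object of $\Nor_S$ is
$\fh$-covered by its connected components, so $\Z_\fh(U)\to G$ is injective.
Now restrict to affinoids $Y$ smooth over $S$. They are normal, and
$\Z_\fh(U)(Y)=\Cor_S(Y,U)$. After \'etale sheafification, the composite
$F\to\Cor_S(-,U)\to G$ is invertible and the second map is injective, so the
first map is invertible. Tensoring with $\La$ gives the claim.
\end{proof}

\begin{rmk}
The proof also applies when the valuation of $K$ is trivial, that is, to
schemes of finite type over $K$. One reads $\A^1$ for $\B^1$ and ``affine''
for ``affinoid'', and replaces Huber's results by their counterparts for
schemes. In this way one recovers algebraic Rigidity over such bases.
\end{rmk}

\end{document}
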